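\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CP}{\mathrm{CP}}

\title{The Orders of Graphs with Laplacian Perfect State Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all $n$ for which some connected simple graph on $n$ vertices admits Laplacian perfect state transfer. We first show that the odd part of $n$ must divide $\lfloor n/4\rfloor!$. This excludes $p$, $2p$ and $3p$ for every odd prime $p$, as well as $18$, $25$, $27$ and $49$. We then construct an example for every other $n\ge2$. In particular, Laplacian perfect state transfer does occur on graphs of odd order, and the smallest such graphs have $35$ vertices. Our examples are regular, so the same list gives the orders of connected regular graphs with adjacency perfect state transfer. Finally, for all large $n$, we solve the corresponding problem for fractional revival with a prescribed time and phase.
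\end{abstract}

\tableofcontents

\section{Introduction}
Let $X$ be a simple graph with Laplacian matrix $L$. A single excitation in the uniformly coupled Heisenberg spin network on $X$ evolves according to
\[U(t)=\exp(itL).\]
There is \textsl{Laplacian perfect state transfer} between distinct vertices $a$ and $b$ at time $\tau$ if $U(\tau)e_a$ is a scalar multiple of $e_b$. Replacing $L$ by the adjacency matrix gives \textsl{adjacency perfect state transfer}, and on regular graphs the two notions agree. Both come from the proposal to use spin networks as quantum channels \cite{Bose,CDEL}.

We ask how many vertices a connected graph with Laplacian perfect state transfer can have. Bose, Casaccino, Mancini and Severini \cite{BCMS} showed that $K_n$ with one edge deleted is an example whenever $4$ divides $n$. Later work kept returning to this congruence. Alvir et al.\ \cite{Alvir} proved that a double cone $\overline{K_2}+Y$ has transfer between its two apexes exactly when its order is a multiple of $4$. The Hadamard diagonalizable examples of Johnston et al.\ \cite{JKPSZ}, and all examples among abelian Cayley graphs \cite{TFC}, also have order $2$ or a multiple of $4$.

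Odd orders have been ruled out under extra hypotheses. Godsil \cite{Godsil} did so for vertex-transitive graphs, and Coutinho and Liu \cite{CL} for graphs with an odd number of spanning trees. Chan et al.\ \cite{Chan} proved that a connected graph of odd prime order must be a double cone if it has even proper Laplacian fractional revival, a weaker phenomenon. These results leave open whether Laplacian perfect state transfer can occur on a connected graph of odd order. Indeed, we know of no earlier connected example, other than $K_2$, whose order is not a multiple of $4$.

In this paper, we find all possible orders (Theorem \ref{thm:main}). For $n\ge2$, a connected graph on $n$ vertices with Laplacian perfect state transfer exists if and only if
\[n\notin\{p,\ 2p,\ 3p : p\text{ an odd prime}\}\cup\{18,\ 25,\ 27,\ 49\}.\]
All the exceptions come from one divisibility condition (Theorem \ref{thm:div}). The first order beyond $2$ that is not a multiple of $4$ is $30$, and the first odd order is $35$.

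The graphs we construct (Sections \ref{sec:cells}--\ref{sec:sporadic}) are regular. Hence we also determine the orders of connected regular graphs with adjacency perfect state transfer. Taking products, we obtain transfer over any fixed even distance for almost every order (Corollary \ref{cor:distance}).

Finally, we prescribe the time and the amplitudes. We find the times and phases with which Laplacian fractional revival can occur and, for each of them, all sufficiently large orders (Theorem \ref{thm:general}). The answer depends only on the ratio of $n$ to its largest prime factor.

\section{Eigenvalue supports and valencies}
All graphs are finite, simple and unweighted. The \textsl{Laplacian matrix} of $X$ is $L=D-A$, where $A$ is the adjacency matrix and $D$ is the diagonal matrix of degrees. We write $\one_S$ for the characteristic vector of a set $S$, and $\one$ and $J$ for the all-ones vector and matrix. Let
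\[L=\sum_\mu \mu F_\mu\]
be the spectral decomposition of $L$. The following facts are standard; the upper bound is due to Anderson and Morley \cite{AM}.

\begin{lemma}\label{lem:basic}
If $X$ has $n$ vertices, then $L\one=0$ and every eigenvalue of $L$ lies in $[0,n]$. If $X$ is connected, then $F_0=J/n$.
\end{lemma}

The \textsl{eigenvalue support} of a vector $w$ is $\Phi(w)=\{\mu:F_\mu w\ne0\}$. Put
\[\psi_w(z)=\prod_{\mu\in\Phi(w)}(z-\mu).\]

\begin{lemma}\label{lem:minpoly}
If $w$ is a non-zero integer vector, then $\psi_w(L)w=0$ and $\psi_w$ has integer coefficients. In particular, $\Phi(w)$ is closed under algebraic conjugation.
\end{lemma}
\begin{proof}
A polynomial $f$ satisfies $f(L)w=0$ exactly when it vanishes on $\Phi(w)$. So the coefficients of $\psi_w$ are those of the first linear dependence among the rational vectors $w,Lw,L^2w,\dots$, and they are rational. They are also algebraic integers, since the eigenvalues of $L$ are.
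\end{proof}

Our graphs will be specified by numbers of neighbors. The next elementary lemma guarantees that they exist.

\begin{lemma}\label{lem:exist}
\begin{enumerate}[(i)]
\item If $0\le k<n$ and $kn$ is even, there is a $k$-regular graph on $n$ vertices.
\item Let $N$ and $R$ be disjoint sets with $|R|=r$. Assign to the elements of $N$ integers in $[0,r]$ with sum $rt$, where $t$ is an integer. Then there is a bipartite graph between $N$ and $R$ in which the vertices of $N$ have the assigned degrees and every vertex of $R$ has degree $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take a circulant. For (ii), write out the elements of $R$ in a fixed order $t$ times, cut this list into consecutive blocks of the assigned lengths, and use the blocks as neighborhoods.
\end{proof}

\section{Perfect state transfer and fractional revival}
We say $X$ has \textsl{proper Laplacian fractional revival}, or \textsl{proper LaFR}, between distinct vertices $a$ and $b$ at time $\tau>0$ if
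\[U(\tau)e_a=\alpha e_a+\beta e_b\]
with $\beta\ne0$. Laplacian perfect state transfer, or \textsl{LaPST}, is the case $\alpha=0$. Throughout the paper,
\[x=e_a+e_b,\qquad y=e_a-e_b.\]
We use the following form of an observation in \cite{Chan}.

\begin{lemma}\label{lem:phase}
Proper LaFR occurs between $a$ and $b$ at time $\tau$ if and only if
\[U(\tau)x=x,\qquad U(\tau)y=\zeta y\]
for some $\zeta\ne1$. In this case $\alpha=(1+\zeta)/2$ and $\beta=(1-\zeta)/2$.
\end{lemma}
\begin{proof}
Write $U=U(\tau)$ and suppose $Ue_a=\alpha e_a+\beta e_b$ with $\beta\ne0$. Since $U^{-1}=\overline U$, we have $U(\bar\alpha e_a+\bar\beta e_b)=e_a$. Hence $Ue_b$ lies in the span of $e_a$ and $e_b$. The matrix $U$ is symmetric and its columns sum to $1$, so $\alpha+\beta=1$ and $Ue_b=\beta e_a+\alpha e_b$. The two equations follow, with $\zeta=1-2\beta$. For the converse, add them.
\end{proof}

We call $\zeta$ the \textsl{phase}. Thus LaPST is proper LaFR with phase $-1$.

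\begin{example}\label{ex:K2}
On $K_2$ we have $Lx=0$ and $Ly=2y$, so there is LaPST at time $\pi/2$.
\end{example}

\begin{example}\label{ex:CP}
For even $m$, the \textsl{cocktail party graph} $\CP(m)$ is $K_m$ with a perfect matching deleted. If $ab$ is a deleted edge, then
\[L\left(x-\tfrac2m\one\right)=m\left(x-\tfrac2m\one\right),\qquad Ly=(m-2)y.\]
So when $4$ divides $m$, there is LaPST between $a$ and $b$ at time $\pi/2$; see \cite{BCMS,Pal}. Note that $\CP(4)=C_4$.
\end{example}

\section{A divisibility condition}
In this section, we derive the restriction on the order. The starting point is that the relevant eigenvalues are integers. For LaPST this is in Coutinho and Liu \cite{CL}, building on Kay \cite{Kay}, and for proper LaFR it is due to Chan et al.\ \cite{Chan}. We include a short proof.

\begin{lemma}\label{lem:integer}
Let $X$ be a connected graph on at least three vertices with proper LaFR between $a$ and $b$ at time $\tau$, with phase $\zeta$. Then $\tau/2\pi$ is rational. If $g$ is its denominator in lowest terms, then for some integer $\nu$,
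\[\Phi(x)\subseteq g\ZZ,\qquad \Phi(y)\subseteq\nu+g\ZZ,\qquad \zeta=e^{i\nu\tau}.\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:phase}, $e^{i\mu\tau}$ equals $1$ on $\Phi(x)$ and $\zeta$ on $\Phi(y)$. As $x$ is not a multiple of $\one$, the set $\Phi(x)$ has a non-zero element. Its conjugates lie in $\Phi(x)$, so they are positive integer multiples of $2\pi/\tau$. Their sum is rational, and therefore $2\pi/\tau$ is rational.

It follows that any $\mu$ in $\Phi(x)\cup\Phi(y)$ differs from each of its conjugates by a rational number. Summing over the conjugates shows that $\mu$ is rational, and hence an integer. Finally, an integer $j$ satisfies $e^{ij\tau}=1$ exactly when $g$ divides $j$.
\end{proof}

The vectors $x$ and $y$ agree modulo $2$, and this ties the two supports together. For the adjacency matrix, a comparable restriction on the transfer time was obtained by Coutinho, Juliano and Spier \cite{CJS}.

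\begin{lemma}\label{lem:parity}
In the setting of Lemma \ref{lem:integer}, $\zeta$ is an integer power of $e^{2i\tau}$. Consequently, if $\zeta$ has multiplicative order $q$, then $g$ is divisible by
\[q^*=\begin{cases}q,&\text{if $q$ is odd},\\ 2q,&\text{if $q$ is even}.\end{cases}\]
\end{lemma}
\begin{proof}
We show that $\nu$ may be taken even. If $g$ is odd, replace $\nu$ by $\nu+g$ if necessary. Suppose $g$ is even and $\nu$ is odd. Modulo $2$, the polynomial $\psi_x$ is then a power of $z$ and $\psi_y$ is a power of $z+1$, so they are coprime. Since $x\equiv y\pmod2$, both $\psi_x(L)$ and $\psi_y(L)$ annihilate $x$ modulo $2$. This forces $x\equiv0\pmod 2$, which is false.

For the second statement, $q$ divides $g$ because $\zeta^g=1$. If $q$ is even, then so is $g$, and $e^{2i\tau}$ has order $g/2$. Hence $q$ divides $g/2$.
\end{proof}

Next we bring in the number of vertices, by applying the idea of the Hoffman polynomial \cite{Hoffman} to the single vector $x$. Chan et al.\ \cite{Chan} used a similar divisibility, derived from the Matrix-Tree Theorem, for graphs of prime order. Osborne and Houck \cite{OH} used a divisibility argument to bound the order from below in terms of the transfer distance, when the distance partition is almost equitable.

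\begin{theorem}\label{thm:div}
In the setting of Lemma \ref{lem:integer}, let $n$ be the order of $X$, and let $f$ be a positive divisor of $g$. Then $n$ divides
\[2f^{\lfloor n/f\rfloor}\lfloor n/f\rfloor!.\]
\end{theorem}
\begin{proof}
Let $h(z)=\prod(\mu-z)$, the product being over the non-zero elements of $\Phi(x)$. Then
\[h(L)x=h(0)F_0x=\frac{2h(0)}{n}\one.\]
The left side is an integer vector, so $n$ divides $2h(0)$. By Lemmas \ref{lem:basic} and \ref{lem:integer}, $h(0)$ is a product of distinct multiples of $f$ between $1$ and $n$. It therefore divides the product of all such multiples.
\end{proof}

\begin{corollary}\label{cor:necessary}
If a connected graph on $n$ vertices admits LaPST, then the odd part of $n$ divides $\lfloor n/4\rfloor!$.
\end{corollary}
\begin{proof}
This is trivial for $n=2$. For $n\ge3$, the phase has order $2$, so $4$ divides $g$ by Lemma \ref{lem:parity}. Take $f=4$ in Theorem \ref{thm:div}.
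\end{proof}

\section{Graphs with three cells}\label{sec:cells}
We now turn to constructions. Our first lemma extends the known formula for the Laplacian walk on a join \cite{Alvir,KM} to any set of vertices with the same outside neighbors. A vector indexed by a subset of $V(X)$ is extended by zeros.

\begin{lemma}\label{lem:module}
Let $M$ be a set of $m$ vertices of $X$, inducing the subgraph $Y$. Suppose all vertices of $M$ have the same $d$ neighbors outside $M$, and that $U_X(\tau)\one_M=\one_M$.
\begin{enumerate}[(i)]
\item If $d\tau\in2\pi\ZZ$, then $U_X(\tau)e_a=U_Y(\tau)e_a$ for all $a\in M$.
\item Suppose $Y=\CP(m)$, and let $a$ and $b$ be distinct non-adjacent vertices of $Y$. If $m=2$ or $(m+d)\tau\in2\pi\ZZ$, then
\[U_X(\tau)x=x,\qquad U_X(\tau)y=e^{i(m+d-2)\tau}y.\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $w$ is supported on $M$ and its entries sum to zero, then $L(X)w=(L(Y)+dI)w$, which is again such a vector. Hence
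\[U_X(\tau)w=e^{id\tau}U_Y(\tau)w.\]
For (i), apply this to $w=e_a-\frac1m\one_M$. For (ii), apply it to $y$ and to $x-\frac2m\one_M$, using Example \ref{ex:CP}. The latter vector is zero when $m=2$.
\end{proof}

We arrange that $U_X(\tau)$ fixes $\one_M$ by means of an equitable partition, a standard device in state transfer \cite{Bachman}. Call a tuple $(m,d,r,s,t)$ of positive integers \textsl{feasible} if
\[ds=rt,\qquad t\le d.\]
Given a feasible tuple and a graph $Y$ on $m$ vertices, a \textsl{three-cell graph over $Y$} is a graph whose vertices are partitioned into sets $M$, $N$ and $R$, of sizes $m$, $d$ and $r$, such that
\begin{enumerate}[(i)]
\item $M$ induces $Y$;
\item each vertex of $M$ is adjacent to all of $N$ and to none of $R$;
\item each vertex of $N$ has $s$ neighbors in $R$, and each vertex of $R$ has $t$ neighbors in $N$.
\end{enumerate}
The edges inside $N$ and inside $R$ are arbitrary. Feasibility gives $s\le r$, so such graphs exist by Lemma \ref{lem:exist}. They are connected and have order $n=m+d+r$. The \textsl{eigenvalues of the tuple} are the numbers $\lambda$ and $\mu$ defined by
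\begin{equation}\label{eq:roots}
\lambda+\mu=m+d+s+t,\qquad \lambda\mu=tn.
\end{equation}

\begin{lemma}\label{lem:cells}
Let $(m,d,r,s,t)$ be feasible with eigenvalues $\lambda$ and $\mu$, and let $Y$ be a graph on $m$ vertices.
\begin{enumerate}[(i)]
\item If $\lambda\tau,\mu\tau\in2\pi\ZZ$, then $U_X(\tau)\one_M=\one_M$ in every three-cell graph $X$ over $Y$.
\item Suppose $Y$ is regular of valency $\kappa$, and put $k=d+\kappa$. If
\begin{equation}\label{eq:regular}
m+s\le k<r+t,
\end{equation}
and both $d(k-m-s)$ and $r(k-t)$ are even, then some three-cell graph over $Y$ is $k$-regular.
\end{enumerate}
\end{lemma}
\begin{proof}
The Laplacian acts on the vectors that are constant on each cell through the matrix
\[\begin{pmatrix}d&-d&0\\-m&m+s&-s\\0&-t&t\end{pmatrix}.\]
This matrix is singular and has trace $m+d+s+t$. Its principal $2\times2$ minors sum to $ds+dt+mt=tn$. So its eigenvalues are $0$, $\lambda$ and $\mu$, which proves (i).

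For (ii), place a $(k-m-s)$-regular graph on $N$ and a $(k-t)$-regular graph on $R$. We have $k-m-s<d$ since $\kappa<m$, and $k-t\ge0$ since $t\le d$. The remaining conditions of Lemma \ref{lem:exist}(i) are our hypotheses.
\end{proof}

Combining the two lemmas reduces the construction of examples to arithmetic.

\begin{corollary}\label{cor:recipe}
Let $(m,d,r,s,t)$ be feasible, with $m$, $d$ and $t$ even. Suppose $m+d$ and both eigenvalues are multiples of $4$, and that \eqref{eq:regular} holds for $k=m+d-2$. Then some connected $k$-regular graph on $m+d+r$ vertices admits LaPST at time $\pi/2$.
\end{corollary}
\begin{proof}
Take $Y=\CP(m)$. As $d$, $k$ and $t$ are even, Lemma \ref{lem:cells} gives a $k$-regular three-cell graph over $Y$ with $U(\pi/2)\one_M=\one_M$. By Lemma \ref{lem:module}(ii), it has proper LaFR with phase $-1$.
\end{proof}

\begin{example}\label{ex:35}
The tuple $(2,22,11,8,16)$ has eigenvalues $20$ and $28$. It gives a $22$-regular graph on $35$ vertices in which
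\[\Phi(x)\subseteq\{0,20,28\},\qquad\Phi(y)=\{22\}.\]
This graph has odd order and admits LaPST at time $\pi/2$.
\end{example}

\section{Two infinite families}\label{sec:families}
In this section, we apply Corollary \ref{cor:recipe} to orders of the form $n=uv$. Both families have an auxiliary positive integer parameter $j$. The first covers large $u$.

\begin{lemma}\label{lem:large}
Let $u\ge9$, and suppose
\[(u-4)j<v<(2u-4)j,\qquad v\ge8j.\]
Then some connected regular graph on $uv$ vertices admits LaPST at time $\pi/2$.
\end{lemma}
\begin{proof}
Take
\begin{gather*}
m=4v-4(u-4)j,\qquad d=8(u-4)j,\qquad r=(u-4)(v-4j),\\
s=4(v-4j),\qquad t=32j.
\end{gather*}
This tuple is feasible, and $m+d+r=uv$. By \eqref{eq:roots}, its eigenvalues are $4uj$ and $8v$. The numbers $m$, $d$ and $t$ are multiples of $4$. For $k=m+d-2$ we have
\[k-m-s=4\bigl((2u-4)j-v\bigr)-2>0\]
and
\[r+t-k=(u-8)(v-8j)+2>0.\]
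So Corollary \ref{cor:recipe} applies.
\end{proof}

The second family covers small $u$.

\begin{lemma}\label{lem:small}
Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $u=5$ and $6j<v\le8j$;
\item $u=6$ and $8j<v\le16j$;
\item $u=7$ and $10j<v\le40j$.
\end{enumerate}
Then some connected regular graph on $uv$ vertices admits LaPST at time $\pi/2$.
\end{lemma}
\begin{proof}
In each case, $v>(2u-4)j$ and $(8-u)v\le8(u-2)j$. Take
\begin{gather*}
m=2v-4(u-2)j,\qquad d=2(v+4j),\qquad r=(u-4)(v+4j),\\
s=8(u-4)j,\qquad t=16j.
\end{gather*}
This tuple is feasible, $m+d+r=uv$, and the eigenvalues are $4uj$ and $4v$. The numbers $m$, $d$ and $t$ are even, and $m+d=4v-4(u-4)j$. Since $d>4uj$, for $k=m+d-2$ we have
\[k-m-s=d-s-2>4(8-u)j-2>0\]
and
\[r+t-k=8(u-2)j-(8-u)v+2>0.\]
Again Corollary \ref{cor:recipe} applies.
\end{proof}

Together, the two families miss only nine products.

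\begin{corollary}\label{cor:cover}
Let $n$ be a product of two integers that are both at least $5$. Suppose $4$ does not divide $n$, and
\[n\notin\{25,\ 30,\ 42,\ 45,\ 49,\ 50,\ 55,\ 63,\ 85\}.\]
Then some connected regular graph on $n$ vertices admits LaPST at time $\pi/2$.
\end{corollary}
\begin{proof}
Let $u$ be the least divisor of $n$ that is at least $5$, and put $v=n/u$. Then $v\ge u$, and neither $u$ nor $v$ is a multiple of $4$.

Suppose $u\ge9$, and let $j$ be least with $v<(2u-4)j$. If $j=1$, the hypotheses of Lemma \ref{lem:large} follow from $v\ge u$. If $j\ge2$, then
\[v\ge(2u-4)(j-1)\ge(u-2)j,\]
which gives the hypotheses when $u\ge10$. When $u=9$, we have $v\ge14(j-1)$, so $v\ge8j$ can fail only if $j=2$ and $v\in\{14,15\}$. These values contradict the minimality of $u$.

For the other values of $u$ we use Lemma \ref{lem:small}. If $u=7$, it covers all $v\ge11$; as $v\ne10$ by minimality, this leaves $n=49$ and $n=63$. If $u=6$, it covers all $v\ge9$; as $v$ is odd, this leaves $n=42$. If $u=5$, it covers $v=7$, $13\le v\le16$ and all $v\ge19$. This leaves
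\[n\in\{25,30,45,50,55,85,90\},\]
and $90=6\cdot15$ is covered by part (ii) of the lemma.
\end{proof}

\section{Seven further orders}\label{sec:sporadic}
Corollary \ref{cor:necessary} excludes $25$ and $49$. We show that the other seven orders left by Corollary \ref{cor:cover} do occur. Six of them come from three-cell graphs.

\begin{lemma}\label{lem:six}
For $n\in\{30,42,50,55,63,85\}$, some connected regular graph on $n$ vertices admits LaPST at time $\pi/2$.
\end{lemma}
\begin{proof}
Each row below gives a feasible tuple, its eigenvalues, and a valency $k$ satisfying \eqref{eq:regular}.
\[
\begin{array}{c|ccccc|cc|c}
n&m&d&r&s&t&\lambda&\mu&k\\\hline
30&2&14&14&8&8&12&20&14\\
42&2&30&10&8&24&28&36&30\\
50&8&24&18&12&16&20&40&30\\
63&8&40&15&12&32&36&56&46\\
85&8&44&33&24&32&40&68&50\\\hline
55&10&24&21&14&16&20&44&26
\end{array}
\]
Corollary \ref{cor:recipe} applies to the first five rows. For the last, let $Y$ be the disjoint union of $C_4$ and $C_6$, which is $2$-regular and admits LaPST at time $\pi/2$. Since $4$ divides $d$, the result follows from Lemma \ref{lem:cells} and Lemma \ref{lem:module}(i).
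\end{proof}

For the last order, we use an invariant subspace that does not come from a partition.

\begin{lemma}\label{lem:45}
Some connected $26$-regular graph on $45$ vertices admits LaPST at time $\pi/2$.
\end{lemma}
\begin{proof}
We describe the complement $Z$. Its vertex set is the disjoint union of $\{a,b\}$, a set $H$ of size $17$, and a set $S=S_3\cup S_1\cup S_0\cup S_{-1}$ of size $26$. Split $H$ into $H'$ and $H''$. Each row of the following table gives the size of a set, and the number of neighbors that each of its vertices has in the sets labelling the columns.
\[
\begin{array}{c|c|cccccc}
&\text{size}&\{a,b\}&H&S_3&S_1&S_0&S_{-1}\\\hline
\{a,b\}&2&1&17&0&0&0&0\\
H'&15&2&6&2&4&4&0\\
H''&2&2&6&2&6&0&2\\
S_3&2&0&17&1&0&0&0\\
S_1&8&0&9&0&2&6&1\\
S_0&12&0&5&0&4&5&4\\
S_{-1}&4&0&1&0&2&12&3
\end{array}
\]
For any two column sets, the edge counts from the two sides agree. So $Z$ exists by Lemma \ref{lem:exist}, and it is $18$-regular.

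Let $w$ be the vector that equals $j$ on $S_j$ and vanishes outside $S$. From the table, the adjacency matrix $A$ of $Z$ satisfies
\begin{align*}
Ax&=x+2\cdot\one_H, & A\one_H&=17x+6\cdot\one_H+5\cdot\one_S+4w,\\
Aw&=10\cdot\one_H+w, & A\one_S&=10\cdot\one_H+13\cdot\one_S-4w.
\end{align*}
In coordinates relative to $(x,\one_H,\one_S,w)$, the vectors
\[(1,1,1,0),\quad(17,8,-10,9),\quad(5,0,0,-1),\quad(-17,8,-2,-5)\]
are therefore eigenvectors of $A$, with eigenvalues $18$, $9$, $1$ and $-7$. They span this four-dimensional space, which contains $x$. The first is $\one$, and the others are orthogonal to it.

Now let $X$ be the complement of $Z$. It is $26$-regular on $45$ vertices, hence connected, and $L(X)=27I-J+A$. Thus $\Phi(x)\subseteq\{0,36,28,20\}$. Since $Ay=-y$, we also have $\Phi(y)=\{26\}$. So $U(\pi/2)x=x$ and $U(\pi/2)y=-y$.
\end{proof}

\section{The orders with perfect state transfer}
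We can now prove the main result.

\begin{theorem}\label{thm:main}
For an integer $n\ge2$, the following are equivalent.
\begin{enumerate}[(i)]
\item Some connected graph on $n$ vertices admits LaPST.
\item The odd part of $n$ divides $\lfloor n/4\rfloor!$.
\item $n$ is not $18$, $25$, $27$ or $49$, and is not $p$, $2p$ or $3p$ for an odd prime $p$.
\item Some connected regular graph on $n$ vertices admits LaPST at time $\pi/2$.
\item Some connected regular graph on $n$ vertices admits adjacency perfect state transfer.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary \ref{cor:necessary} shows that (i) implies (ii).

If $n$ is $p$, $2p$ or $3p$, then $\lfloor n/4\rfloor<p$, and (ii) fails. It also fails for $18$, $25$, $27$ and $49$, because $9\nmid4!$, $25\nmid6!$, $27\nmid6!$ and $49\nmid12!$. So (ii) implies (iii).

Assume (iii). If $n=2$ or $4$ divides $n$, then (iv) holds by Examples \ref{ex:K2} and \ref{ex:CP}. Otherwise, we claim that $n$ is a product of two integers that are both at least $5$. If $n$ has a prime factor $p\ge5$, then $n/p\notin\{1,2,3,4\}$, as required. If not, then $n$ is a power of $3$ or twice a power of $3$, other than $2$, $3$, $6$, $9$, $18$ and $27$. In that case $n/9$ is an integer and is at least $6$. This proves the claim, and (iv) follows from Corollary \ref{cor:cover}, Lemma \ref{lem:six} and Lemma \ref{lem:45}.

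Finally, on a $k$-regular graph, $\exp(itL)$ is $e^{ikt}$ times the complex conjugate of $\exp(itA)$. Hence (iv) implies (v), and (v) implies (i).
\end{proof}

Reading off the small cases of (iii), we see that Example \ref{ex:35} is as small as possible.

\begin{corollary}
Among connected graphs with LaPST other than $K_2$, the least order not divisible by $4$ is $30$, and the least odd order is $35$.
\end{corollary}

Regularity cannot be dropped from (v), since $K_{2,n-2}$ has adjacency perfect state transfer for every $n\ge3$. Nor can weights be allowed in (i): the triangle with edge weights $4$, $4$ and $1$ has $\Phi(x)=\{0,12\}$ and $\Phi(y)=\{6\}$ for the ends of its lightest edge.

In each of our examples with $n\ge4$, the vertices $a$ and $b$ are at distance two. Because the examples share the time $\pi/2$, they can be combined to reach greater distances.

\begin{corollary}\label{cor:distance}
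Let $\delta$ be a positive integer. For all $n$ outside a set of density zero, some connected regular graph on $n$ vertices admits LaPST between two vertices at distance $2\delta$.
\end{corollary}
\begin{proof}
The integers with a bounded number of distinct prime factors have density zero, so we may assume that $n$ has at least $2\delta$ distinct prime factors greater than $3$. Write $n=n_1\cdots n_\delta$, where each factor is divisible by two of these primes. Each factor satisfies Theorem \ref{thm:main}(iii). Take the Cartesian product of the graphs we constructed for these orders. Distances add in this product, and its transition matrix is the Kronecker product of those of the factors.
\end{proof}

\section{Prescribing the time and the phase}
By Lemmas \ref{lem:integer} and \ref{lem:parity}, proper LaFR on a connected graph with at least three vertices requires that $\tau/2\pi$ is rational, and that $\zeta\ne1$ is an integer power of $e^{2i\tau}$. Call such a pair $(\tau,\zeta)$ \textsl{admissible}. As before, $g$ is the denominator of $\tau/2\pi$; note that $g\ge3$. We first show that every admissible pair occurs.

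\begin{lemma}\label{lem:seed}
Let $(\tau,\zeta)$ be admissible. There are an even integer $\kappa_0$, an odd integer $\kappa_1$ and an integer $m_0$ with the following property. If $\kappa\in\{\kappa_0,\kappa_1\}$, $m\ge m_0$ and $\kappa m$ is even, then some $\kappa$-regular graph on $m$ vertices, not necessarily connected, has proper LaFR at time $\tau$ with phase $\zeta$.
\end{lemma}
\begin{proof}
Write $\zeta=e^{2ic\tau}$ with $g\le c<2g$, and put $K=3g$. The tuple whose first entry is $2$ and whose other entries are
\begin{gather*}
d=2c(K+1),\qquad r=2(K+1)(K-c-1),\\
s=2(c+1)(K-c-1),\qquad t=2c(c+1)
\end{gather*}
is feasible. Its order is $2K^2$, and its eigenvalues $2cK$ and $2(c+1)K$ are multiples of $g$. Moreover,
\[d-2-s=2(c^2+3c-K)>0,\]
and, since $K-c>g$,
\[r+t-d=2\bigl((K-c)^2+(K-c)-K-1\bigr)>0.\]
As $d$ and $t$ are even, Lemma \ref{lem:cells} gives a $d$-regular three-cell graph $X_0$ over $\CP(2)$. By Lemma \ref{lem:module}(ii), it has proper LaFR at time $\tau$ with phase $e^{id\tau}=\zeta$. Let $\kappa_0=d$.

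The transition matrix of $K_{2g}$ at time $\tau$ is the identity. So the Cartesian product $X_1$ of $X_0$ and $K_{2g}$ has LaFR with the same time and phase, and its valency $\kappa_1=d+2g-1$ is odd. To reach $m$ vertices, take the disjoint union of $X_0$ or $X_1$ with a regular graph of the same valency, using Lemma \ref{lem:exist}(i).
\end{proof}

We now place these graphs inside connected graphs of a given order. Let $P(n)$ denote the largest prime factor of $n$.

\begin{theorem}\label{thm:general}
Let $(\tau,\zeta)$ be admissible. For all sufficiently large $n$, the following are equivalent.
\begin{enumerate}[(i)]
\item Some connected graph on $n$ vertices has proper LaFR at time $\tau$ with phase $\zeta$.
\item $n\ge gP(n)$.
\item Some connected regular graph on $n$ vertices has proper LaFR at time $\tau$ with phase $\zeta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (iii) implies (i). Assume (i). If $P(n)>g$, then $P(n)$ does not divide $2g$, and Theorem \ref{thm:div} gives $P(n)\le n/g$. If $P(n)\le g$, then (ii) holds once $n\ge g^2$.

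Now assume (ii), and take $\kappa_0$, $\kappa_1$ and $m_0$ from Lemma \ref{lem:seed}. Suppose first that $g$ divides $n$. Let $d$ be the least multiple of $2g$ with $d\ge n/2$, and put $m=n-d$. For large $n$, Lemma \ref{lem:seed} provides a $\kappa_0$-regular graph $Y$ on a set $M$ of $m$ vertices. Its join with a $(d+\kappa_0-m)$-regular graph on $d$ vertices is connected and regular. In the join, $\Phi(\one_M)=\{0,n\}$, so (iii) follows from Lemma \ref{lem:module}(i).

From now on, suppose $g$ does not divide $n$. Then we can write $n=uv$ with $g<u\le v$. Indeed, if $P(n)>g$, use the factors $P(n)$ and $n/P(n)$. Otherwise, the least divisor of $n$ exceeding $g$ is at most $g^2$, and it serves as $u$ when $n\ge g^4$.

Let $\ell=61$ if $u>61g$, and $\ell=1$ otherwise. Then $g\ell<u$, and $v\ell\ge61u$ for large $n$. The interval
\[\left[\frac{v\ell}{3u-g\ell},\ \frac{v\ell}{5u/2-g\ell}\right]\]
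has length at least $v\ell/(15u)>4$. Choose an integer $j$ in it. If $g$ is odd, then so is $g\ell-2u$, and we choose $j$ such that
\begin{equation}\label{eq:mod4}
v\ell+(g\ell-2u)j\equiv0\pmod4.
\end{equation}
Put $\lambda=guj$, $\mu=gv\ell$ and $t=g^2j\ell$. By our choices,
\begin{equation}\label{eq:window}
\lambda\mu=tn,\qquad t<\lambda,\qquad \tfrac52\lambda\le\mu+t\le3\lambda.
\end{equation}
In particular, $\lambda\ge\mu/3\ge\sqrt n$. Define
\[d=2\lambda-t,\qquad m=\frac{\mu-d}{2},\qquad s=\frac{\mu-t}{2},\qquad r=n-m-d.\]
The number $m$ is an integer if $g$ is even, and an even integer if $g$ is odd, by \eqref{eq:mod4}. As $m+s=\mu-\lambda$, the number $s$ is an integer too. From \eqref{eq:window} we get $m\ge\lambda/4$, $s>0$, $t<d$ and
\[rt=\lambda\mu-\frac{t(\mu+d)}2=ds.\]
So $(m,d,r,s,t)$ is feasible, with order $n$ and eigenvalues $\lambda$ and $\mu$.

Choose $\kappa\in\{\kappa_0,\kappa_1\}$ such that $k=d+\kappa$ has the same parity as $ds$. We check the parity conditions of Lemma \ref{lem:seed} and Lemma \ref{lem:cells}(ii). If $d$ is even, then $t$, $k$ and $\kappa$ are even. If $d$ is odd, then $g$ and $t$ are odd, $m$ is even, and $k\equiv s\equiv r\pmod2$. In both cases,
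\[\kappa m,\qquad d(k-m-s),\qquad r(k-t)\]
are all even.

It remains to check \eqref{eq:regular}. By \eqref{eq:window}, $m+s=\mu-\lambda\le d\le k$. Write $\rho=t/\lambda$, so that $0<\rho<1$ and $\mu-t\ge(5/2-2\rho)\lambda$. Then
\[r+t-d\ \ge\ \lambda\left(\frac{(2-\rho)(5/2-2\rho)}{2\rho}-2(1-\rho)\right)
=\lambda\,\frac{6(\rho-7/8)^2+13/32}{2\rho}\ >\ \frac{\lambda}{5}.\]
Since $\lambda\ge\sqrt n$, for large $n$ we have both $k<r+t$ and $m\ge m_0$.

Take a $\kappa$-regular graph $Y$ on $m$ vertices from Lemma \ref{lem:seed}, and a regular three-cell graph over $Y$ from Lemma \ref{lem:cells}(ii). As $g$ divides $\lambda$, $\mu$ and $d$, statement (iii) follows from Lemma \ref{lem:cells}(i) and Lemma \ref{lem:module}(i).
\end{proof}

If only the phase is prescribed, the threshold is the number $q^*$ from Lemma \ref{lem:parity}.

\begin{corollary}
Let $\zeta$ be a root of unity of order $q\ge2$. For all sufficiently large $n$, some connected graph on $n$ vertices has proper LaFR with phase $\zeta$ if and only if $n\ge q^*P(n)$. When such a graph exists, it may be taken regular.
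\end{corollary}
\begin{proof}
Whatever the time, Lemma \ref{lem:parity} allows us to take $f=q^*$ in Theorem \ref{thm:div}. As in the previous proof, this gives $n\ge q^*P(n)$ once $n\ge(q^*)^2$. Conversely, the pair $(2\pi/q^*,\zeta)$ is admissible, and Theorem \ref{thm:general} applies.
\end{proof}

For example, a revival with $|\alpha|=|\beta|$ has phase $\pm i$. For large $n$, it occurs on some connected graph of order $n$ if and only if $n\ge8P(n)$.

\begin{thebibliography}{99}

\bibitem{Alvir}
R.~Alvir, S.~Dever, B.~Lovitz, J.~Myer, C.~Tamon, Y.~Xu and H.~Zhan,
Perfect state transfer in Laplacian quantum walk,
\emph{J. Algebraic Combin.} 43 (2016), 801--826.

\bibitem{AM}
W.~N. Anderson and T.~D. Morley,
Eigenvalues of the Laplacian of a graph,
\emph{Linear Multilinear Algebra} 18 (1985), 141--145.

\bibitem{Bachman}
R.~Bachman, E.~Fredette, J.~Fuller, M.~Landry, M.~Opperman, C.~Tamon and A.~Tollefson,
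Perfect state transfer on quotient graphs,
\emph{Quantum Inf. Comput.} 12 (2012), 293--313.

\bibitem{Bose}
S.~Bose,
Quantum communication through an unmodulated spin chain,
\emph{Phys. Rev. Lett.} 91 (2003), 207901.

\bibitem{BCMS}
S.~Bose, A.~Casaccino, S.~Mancini and S.~Severini,
Communication in XYZ all-to-all quantum networks with a missing link,
\emph{Int. J. Quantum Inf.} 7 (2009), 713--723.

\bibitem{Chan}
A.~Chan, B.~Johnson, M.~Liu, M.~Schmidt, Z.~Yin and H.~Zhan,
Laplacian fractional revival on graphs,
\emph{Electron. J. Combin.} 28 (2021), P3.22.

\bibitem{CDEL}
M.~Christandl, N.~Datta, A.~Ekert and A.~J. Landahl,
Perfect state transfer in quantum spin networks,
\emph{Phys. Rev. Lett.} 92 (2004), 187902.

\bibitem{CJS}
G.~Coutinho, E.~Juliano and T.~J. Spier,
The spectrum of symmetric decorated paths,
\emph{Linear Algebra Appl.} (2023).

\bibitem{CL}
G.~Coutinho and H.~Liu,
No Laplacian perfect state transfer in trees,
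\emph{SIAM J. Discrete Math.} 29 (2015), 2179--2188.

\bibitem{Godsil}
C.~Godsil,
Periodic graphs,
\emph{Electron. J. Combin.} 18 (2011), P23.

\bibitem{Hoffman}
A.~J. Hoffman,
On the polynomial of a graph,
\emph{Amer. Math. Monthly} 70 (1963), 30--36.

\bibitem{JKPSZ}
N.~Johnston, S.~Kirkland, S.~Plosker, R.~Storey and X.~Zhang,
Perfect quantum state transfer using Hadamard diagonalizable graphs,
\emph{Linear Algebra Appl.} 531 (2017), 375--398.

\bibitem{Kay}
A.~Kay,
Basics of perfect communication through quantum networks,
\emph{Phys. Rev. A} 84 (2011), 022337.

\bibitem{KM}
S.~Kirkland and H.~Monterde,
Quantum walks on join graphs,
arXiv:2312.06906.

\bibitem{OH}
A.~Osborne and A.~A. Houck,
Peak state transfer in trees and the cost of distance,
arXiv:2611.21567.

\bibitem{Pal}
H.~Pal,
Laplacian state transfer on graphs with an edge perturbation between twin vertices,
arXiv:2109.05306.

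\bibitem{TFC}
Y.-Y. Tan, K.~Feng and X.~Cao,
Perfect state transfer on abelian Cayley graphs,
\emph{Linear Algebra Appl.} 563 (2019), 331--352.

\end{thebibliography}

\end{document}
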